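\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=25.4mm]{geometry}
\setlist{itemsep=0pt,topsep=2pt}
\setlist[enumerate]{label=\roman*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\spec}{\mathsf{spec}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\OO}{\mathcal{O}}
\title{The price of modularity is single-exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides in time $2^{\poly(m)}n^{\OO(1)}$ whether an undirected graph has a cycle, or a path between two given vertices, of length $\ell$ modulo $m$.
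These problems go back to Arkin, Papadimitriou, and Yannakakis [JACM 1991].
Liu and Yoo [STOC 2025] solved them in polynomial time for every fixed $m$, leaving open how the running time must depend on $m$.
The Exponential Time Hypothesis rules out $2^{o(m)}n^{\OO(1)}$, so our bound is optimal up to the degree of the polynomial.
The algorithm works for edge labels from any finite abelian group.

The proof builds on the idea behind the polynomial Homogeneous Wall Lemma of Gorsky, Seweryn, and Wiederrecht: make every colour either absent or abundant, then gather the abundant colours by rerouting.
Along the way we obtain a polynomial bound in a theorem of Thomassen [JGT 1988].
Every wall of order $\OO(q^{16}k^{12})$, labelled by an abelian group of order $q$, contains a $k$-wall whose subdivided edges all have value zero.
\end{abstract}

\section{Introduction}

Many graph algorithms rest on a dichotomy.
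Either the treewidth is small and dynamic programming applies, or there is a large \textsl{wall} and some part of the graph can be discarded.
The running time depends on how large the wall has to be, and this is often dictated by a Ramsey-type step that cleans the wall.
We study this step for constraints on lengths modulo an integer.

The problem \textsc{ModPath} asks whether an undirected graph has a simple $s$-$t$-path of length $\ell$ modulo $m$, and \textsc{ModCycle} asks the same for cycles.
For $m=2$ both are classical \cite{LP84}.
Arkin, Papadimitriou, and Yannakakis \cite{APY91} showed how to test whether \textsl{all} such paths or cycles have a given residue.
Whether \textsl{some} path or cycle has it remained open for over thirty years, and resurfaced in the study of database queries \cite{MP22}; see the survey \cite{Ama24}.
Two results describe what a large wall has to offer here.
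\begin{description}
\item[Thomassen's Theorem \cite{Tho88}:] A sufficiently large wall contains a $k$-wall in which every subdivided edge has length divisible by $m$.
\item[Homogeneous Wall Lemma:] If each brick of a sufficiently large wall carries some of $q$ colours, then the wall contains a $k$-wall whose bricks all enclose the same colours.
\end{description}
The first solves \textsc{ModCycle} for $\ell=0$ and fixed $m$, since large treewidth forces a positive answer.
For other residues, and for paths, walls of any size occur in negative instances.

\paragraph{The price of modularity.}
Liu and Yoo \cite{LY25} finally gave an $\OO(n^8)$ algorithm for every fixed $m$, as a case of a general theorem on disjoint paths with group constraints.
Huynh \cite{Huy26} proves polynomial-time solvability for a fixed finite abelian group in the oriented model, where an edge changes sign when traversed backwards.
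Both works rely on deep graph minor theory, and we know of no single-exponential bound on their dependence on the group.
Some exponential dependence is to be expected, as a Hamiltonian cycle is a cycle of length $0$ modulo $n$.

\paragraph{Our result.}
We show that a single exponential suffices.
Our starting point is the work of Gorsky, Seweryn, and Wiederrecht \cite{GSW26}, who made the Homogeneous Wall Lemma polynomial in the number of colours.
Their idea is not to look for regions with \textsl{equal} sets of colours.
They discard rare colours until all remaining ones are abundant, and then reroute the wall so that every brick collects each of them.
We apply their lemma with group elements as colours.
We then apply the same principle to the paths that attach to the wall from outside.

\subsection{A single-exponential algorithm and a polynomial zero wall.}

Let $\Gamma$ be a finite abelian group of order $q\geq2$, given by its addition table.
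A \emph{$\Gamma$-labelled graph} is an undirected graph $G$ with a map $\gamma\colon E(G)\to\Gamma$.
The \emph{value} $\gamma(H)$ of a subgraph is the sum of the labels of its edges, and $H$ is \emph{zero} if $\gamma(H)=0$.
The \emph{spectrum} $\spec(G)$ is the set of values of cycles.
We write $|G|$ for the number of vertices plus the number of edges.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an abelian group $\Gamma$ of order $q$ and a $\Gamma$-labelled graph $G$, computes $\spec(G)$ in time $2^{\poly(q)}|G|^{\OO(1)}$.
The degrees of both polynomials are absolute constants.
\end{theorem}

A wall is a \emph{zero wall} if each edge of the underlying elementary wall is replaced by a zero path.
Thomassen's argument yields zero walls for every finite abelian group \cite{Ulm20}, but we know of no earlier bound that is polynomial in $q$ and $k$.

\begin{theorem}\label{thm:zero}
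There is a function $f(q,k)\in\OO(q^{16}k^{12})$ such that every $f(q,k)$-wall labelled by an abelian group of order $q$ contains a zero $k$-wall.
Such a wall can be found in polynomial time.
\end{theorem}

\subsection{Consequences of our result.}

\begin{corollary}\label{cor:mod}
\textsc{ModPath} and \textsc{ModCycle} can be solved in deterministic time $2^{\poly(m)}n^{\OO(1)}$, and a solution can be found within the same bound.
Under the Exponential Time Hypothesis, neither can be solved in time $2^{o(m)}n^{\OO(1)}$.
\end{corollary}
\begin{proof}
For cycles, label every edge with $1\in\mathbb Z_m$.
For paths, label every edge with $(1,0)\in\mathbb Z_m\times\mathbb Z_2$, add an edge $st$ labelled $(0,1)$, and ask for the value $(\ell,1)$.
To find a solution, delete edges as long as the answer stays positive.
For $m=n$ the problems include Hamiltonian cycle and Hamiltonian $s$-$t$-path, which gives the lower bound \cite{CFK15}.
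\end{proof}

In particular, the modulus may grow like $(\log n)^{\varepsilon}$, for a fixed $\varepsilon>0$, without losing polynomial time.
Also, Theorem~\ref{thm:zero} and the polynomial Grid Theorem show that treewidth $\poly(m,|H|)$ forces a subdivision of any planar subcubic graph $H$ with all path lengths divisible by $m$.
This is the treewidth counterpart of the bounds for clique minors in \cite{AK21,DDS24}.

\subsection{A short overview of our proof.}

\paragraph{Step 1: A zero wall.}
After homogenisation, the colours of the wall generate a subgroup $\Lambda$.
The absence of all other colours determines the values of paths modulo $\Lambda$.
The abundance of the remaining colours lets us correct any error within $\Lambda$.
This proves Theorem~\ref{thm:zero}.

\paragraph{Step 2: Sorting subgroups and colours.}
We now look at the graph around a zero wall.
We find a subgroup, again called $\Lambda$, and a small set $X$ such that values outside $\Lambda$ are absent around the wall once $X$ is deleted, while generators of $\Lambda$ are abundant.
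Next we colour each way of entering this region from a deleted vertex by that vertex and a group element.
Rare colours are cut off by a small separator.

\paragraph{Step 3: Replacing the wall.}
What remains beyond the separator is replaced by a small gadget offering exactly the abundant colours.
To see that this creates no new values, we show that any solution can be rerouted, without changing its value, to meet fewer than $5q$ out of any family of disjoint trees attached to the wall.
This threshold does not depend on the number of deleted vertices, which keeps all bounds polynomial.

\paragraph{Ideas from earlier work.}
The sorting and the folding of a row into a wall come from \cite{GSW26}.
Describing the surroundings of a zero wall by the values of its handles follows Gollin, Hendrey, Kawarabayashi, Kwon, and Oum \cite{GHKKO24}.
Lemma~\ref{lem:potential} is a form of a lemma on $3$-connected labelled graphs used by Thomas and Yoo \cite{TY23}.
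Chains of switches appear in \cite{AK21}.
Our rank function is that of a tangle \cite{RS91}, and descending behind small separators is the method of recursive understanding \cite{KT11}.

\section{Preliminaries}

Graphs are finite and loopless.
Parallel edges are allowed, and two of them form a cycle.
By comparing partial sums, any sequence of $q$ elements of $\Gamma$ has a non-empty subsequence with sum zero.

\subsection{Walls}

The \emph{elementary $k$-wall} has vertex set $[k]\times[2k]$, all edges $(i,j)(i,j+1)$, and the edges $(i,j)(i+1,j)$ with $i+j$ even.
A \emph{$k$-wall} is a subdivision of it.
It has $k$ disjoint \emph{rows} and $k$ disjoint zigzagging \emph{columns}, and each row meets each column in a path.
Its \emph{branch vertices} are its vertices of degree three, and its \emph{bricks} are the cycles around the bounded faces of its natural drawing.
In a zero wall, every cycle and every path between branch vertices is zero.

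\begin{proposition}[Gorsky, Seweryn, Wiederrecht \cite{GSW26}]\label{prop:hom}
There is a function $h(q,k)\in\OO(q^4k^6)$ with the following property.
Let $W$ be a naturally drawn $h(q,k)$-wall whose bricks are assigned subsets of a set of $q$ colours.
In polynomial time one can find a $k$-wall $W'\subseteq W$ and a set $I$ of colours such that, for every brick of $W'$, the colours of the bricks of $W$ in the closed disk it bounds are exactly those in $I$.
\end{proposition}

The next statement combines the polynomial Grid Theorem \cite{CC16,CT21} with treewidth approximation \cite{Kor21} and minor testing on bounded treewidth \cite{ADFST11}.

\begin{proposition}\label{prop:grid}
Given $G$ and $k$, one can find in time $2^{\poly(k)}|G|^{\OO(1)}$ either a $k$-wall in $G$ or a tree-decomposition of width $\poly(k)$.
\end{proposition}

Given a tree-decomposition of width $w$, standard dynamic programming \cite{CFK15} computes the spectrum, and the values of the paths between any two vertices, in time $2^{\OO(w\log w)}(q|G|)^{\OO(1)}$.

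\subsection{$A$-paths and potentials}

An \emph{$A$-path} is a non-trivial path that meets $A$ exactly in its two ends.

\begin{proposition}[Wollan \cite{Wol10}]\label{prop:wollan}
A graph labelled by an abelian group has $k$ disjoint non-zero $A$-paths or a set of at most $50k^4$ vertices meeting all non-zero $A$-paths.
\end{proposition}

If $2\gamma(e)=0$ for all edges, our model coincides with the oriented one, so the following applies.

\begin{proposition}[Chudnovsky et al.\ \cite{CGGGLS06,CCG08}]\label{prop:ccg}
If $2\gamma(e)=0$ for every edge $e$, one can find in polynomial time $k$ disjoint non-zero $A$-paths or a set of at most $2k-2$ vertices meeting all non-zero $A$-paths.
\end{proposition}

We also use important separators.
Below, a separator between $u$ and $A$ avoids $u$ but may meet $A$.

\begin{proposition}[Marx \cite{Mar06}; Chen, Liu, Lu \cite{CLL09}]\label{prop:imp}
Given $u\notin A$ and $b$, one can list in time $4^b|G|^{\OO(1)}$ at most $4^b$ sets of size at most $b$ with the following property.
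For every inclusion-minimal separator $S_0$ between $u$ and $A$ with $|S_0|\leq b$, some listed set meets all paths from $S_0$ to $A$.
\end{proposition}

A \emph{bridge} of a vertex set $K$ is either an edge with both ends in $K$, or a component of $G-K$ together with its edges to $K$ and their ends.
Its vertices in $K$ are its \emph{attachments} and the others form its \emph{interior}.
A vertex $v$ is \emph{$A$-good} if no set of at most two vertices other than $v$ meets all paths from $v$ to $A$.
Vertices of $A$ are $A$-good.

\begin{lemma}\label{lem:potential}
Let $J$ be labelled by an abelian group, let $|A|\geq4$, and let $K$ be the set of $A$-good vertices.
\begin{enumerate}
\item Every bridge of $K$ has at most two attachments.
\item If all $A$-paths are zero, there is a map $\varphi$ on $K$ with $2\varphi=0$ that vanishes on $A$, such that every path between $u,v\in K$ has value $\varphi(u)+\varphi(v)$.
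\end{enumerate}
\end{lemma}
\begin{proof}
If a bridge had three attachments, some interior vertex would have paths to them that share only that vertex.
Any two other vertices miss one of these paths, so the vertex would be good.
This proves i).

For ii), join every two vertices of $A$ by a new zero edge.
This changes neither $K$ nor the hypothesis.
Let $C$ be a cycle with at least three good vertices.
By Menger's Theorem there are three disjoint, possibly trivial, paths from $C$ to $A$.
They cut $C$ into arcs of values $a,b,c$.
All paths with both ends in $A$ are zero, so
\begin{equation}\label{eq:arcs}
a=b+c,\qquad b=a+c,\qquad c=a+b .
\end{equation}
Adding the last two equations gives $2a=0$, and so $\gamma(C)=2a=0$.

Let $J^*$ be the simple graph on $K$ in which $u$ and $v$ are adjacent if they are the attachments of a bridge.
It is $3$-connected, since $A$ is a clique and all vertices are good.
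Hence, for every edge $uv$ of $J^*$ there are two further internally disjoint $u$-$v$-paths in $J^*$.
Lift them to paths of values $\alpha$ and $\beta$.
For every $u$-$v$-path $P$ within a bridge, the previous paragraph gives $\gamma(P)+\alpha=\gamma(P)+\beta=\alpha+\beta=0$.
So $\gamma(P)$ depends only on $uv$, and $2\gamma(P)=0$.
With these labels all cycles of $J^*$ are zero, and we can take for $\varphi(v)$ the value of any path from $v$ to $A$.
\end{proof}

\section{A zero wall}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\mu=2k^2q^2$ and let $W$ have order $h(q,c\mu)\in\OO(q^{16}k^{12})$, where $c$ is a large enough constant.
A \emph{segment} of $W$ is a path between two branch vertices with no branch vertex inside.
Colour each brick $B$ with $\gamma(B)$ and with $2\gamma(s)$ for every segment $s$ of $B$.
Let $W'$ and $I\subseteq\Gamma$ be given by Proposition~\ref{prop:hom}, let $\Lambda$ be the subgroup generated by $I$, and let $\Delta$ be the closed disk bounded by the perimeter of $W'$.

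\paragraph{Absent colours give a potential.}
Every segment $s$ in $\Delta$ has $2\gamma(s)\in\Lambda$.
The values of the bricks inside a cycle $C\subseteq\Delta$ sum to $\gamma(C)$ plus twice the values of the segments inside $C$, so $\gamma(C)\in\Lambda$.
Hence there is a map $\varphi$ from the branch vertices in $\Delta$ to $\Gamma/\Lambda$, with $2\varphi=0$, such that every path in $\Delta$ between branch vertices $u,v$ has value $\varphi(u)+\varphi(v)$ modulo $\Lambda$.

\paragraph{Abundant colours give switches.}
Cut out of $W'$ a $\mu\times\mu$ array of disjoint subwalls of a suitable constant order, called \emph{blocks}.
Choose a \emph{terminal} in the middle of each of the four sides of each block.
Join facing terminals of neighbouring blocks by disjoint paths of $W'$ that run between the blocks.
Each block has a brick disjoint from its perimeter.
It also has a branch vertex, its \emph{centre}, that can be joined within the block to any three terminals by paths sharing only the centre.

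We claim that for any two terminals $u,v$ of a block and any proper subgroup $\Lambda'$ of $\Lambda$, the disk of the block contains two $u$-$v$-paths of $W$ whose values differ modulo $\Lambda'$.

As $I\not\subseteq\Lambda'$, this disk contains a brick $B$ of $W$ that avoids the perimeter of the block and has a colour outside $\Lambda'$.
The six bricks around $B$ lie in the disk as well.
Let $C$ be the cycle surrounding them.
Each branch vertex of $B$ is joined to $C$ by its third segment.
The part of $W$ in the disk is $2$-connected, so it has two disjoint paths from $\{u,v\}$ to $C$.
Along $C$ and the third segments, these extend disjointly to any two prescribed branch vertices of $B$.
We can join them by either arc of $B$.

Suppose that the two arcs always agree modulo $\Lambda'$.
Take a segment $s$ of $B$, its two ends, and a third branch vertex.
The three arcs between them satisfy \eqref{eq:arcs} modulo $\Lambda'$, so $2\gamma(s)$ and $\gamma(B)$ lie in $\Lambda'$.
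As $s$ was arbitrary, all colours of $B$ lie in $\Lambda'$.
This contradiction proves the claim.

\paragraph{Folding.}
Consider the blocks in the middle row of the array whose position is divisible by $q$.
There are $2k^2q$ of them, so $2k^2$ have centres with the same value of $\varphi$.
Place the vertices of the elementary $k$-wall on these centres row by row, from left to right for odd rows and from right to left for even rows.
Route the edges within a row along the middle row of the array.
The edges between rows $i$ and $i+1$ are nested.
Route them as nested arches through the array, above the middle row for odd $i$ and below it for even $i$.
No block is shared by two routes, except for the blocks at their ends, and each route passes through at least $q-1$ further blocks.

\paragraph{Correcting the values.}
Fix a route.
However we cross its blocks, the resulting path has value in $\Lambda$, because its ends have the same potential.
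Let $S_j$ be the set of total values of crossings of its first $j$ inner blocks, with $S_0=\{0\}$.
Then $S_j$ lies in one coset of $\Lambda$.
If it is not the whole coset, its stabiliser is a proper subgroup of $\Lambda$, and the claim gives $|S_{j+1}|>|S_j|$.
So $S_{q-1}$ is a whole coset and the route can be made zero.
This yields a zero $k$-wall.
The claim uses only polynomially many crossings of each block, so the sets $S_j$ can be computed from these in polynomial time.
\end{proof}

\section{Routing through a zero wall}\label{sec:routing}

We fix the following numbers, all polynomial in $q$:
\begin{gather*}
R=5q,\qquad x_1=50(qR)^4,\qquad n_1=3x_1+1,\qquad x=50n_1^4,\\
\xi=qx(x+4),\qquad \theta=\xi(1+32qR^2),\qquad z=2\theta+4,\qquad \nu=2q\theta^2,\\
\eta=2z+2R\nu,\qquad r=\eta+2\theta+3,\qquad M=4r^2,\qquad N=rM.
\end{gather*}
In this section $H$ is a $\Gamma$-labelled graph and $W\subseteq H$ is a zero $6N$-wall.
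Every set that we delete from $H$ has at most $3r$ vertices, far fewer than $M$ and $N$.
We use this without further mention.

\subsection{Strips and cores}

Number the rows from top to bottom.
For $i\in[M]$, \emph{strip} $i$ consists of the $r$ columns $N+(i-1)r+1,\dots,N+ir$.
It comes with the following objects.
\begin{itemize}
\item Its \emph{root} is a branch vertex on its first column and on row $N+i$.
\item Its $r$ \emph{ports} are the last vertices of its columns on row $3N+i$, going downwards.
\item Its \emph{connector} consists of its columns from the ports down to row $3N+i+r$, and of the parts of rows $3N+i+1,\dots,3N+i+r$ between its first and last column.
\item Its \emph{stalk} is a spanning tree of the union of its connector and its first column.
\end{itemize}
The stalks are pairwise disjoint.
A row or column is \emph{$X$-free} if it avoids $X$.
Strip $i$ is $X$-free if $X$ avoids its columns, its connector, and rows $N+i$ and $3N+i$.
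All but at most $2|X|$ strips are $X$-free.

All $X$-free rows and columns lie in one component of $H-X$, whose vertex set we call $\core(X)$.
We say that $X$ \emph{shields} a set if that set avoids $\core(X)$.
If $\core(X')$ avoids $X$, then $\core(X')\subseteq\core(X)$.

Let $A(X)$ be the set of roots of $X$-free strips, and let $K(X)$ be the set of $A(X)$-good vertices of $H-X$.
From a root or port, three paths leave along its row and column.
They share only their first vertex, and each meets at least $N$ columns or $N$ rows.
So if its strip is $X$-free, it cannot be shielded by $X$ and two further vertices other than itself.
Since every core contains roots, it follows that
\begin{equation}\label{eq:good}
v\in K(X)\iff v\in\core(X\cup S)\ \text{ whenever $|S|\leq2$ and $v\notin S$.}
\end{equation}
In particular, $K(X)$ contains the ports of all $X$-free strips, and $K(X')\subseteq K(X)$ if $X\subseteq X'$.

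\subsection{Tours}

Fix a connector $U$, viewed inside any labelled supergraph of it.
A \emph{handle} is a path between two ports that meets $U$ only in its ends.
A \emph{tour} is either a cycle disjoint from $U$ or a possibly empty set of disjoint handles.
In the second case it is \emph{open}.
A \emph{leash} is a tree that meets $U$ in exactly one vertex, which is a port.

\begin{lemma}\label{lem:close}
If a labelled graph containing $U$ has a tour of value $g$, then it has a cycle of value $g$.
\end{lemma}
\begin{proof}
A cycle needs no argument, and for the empty tour we take a cycle of $U$.
Otherwise, while at least two paths remain, some two of their ends are consecutive in the order of the ports and belong to different paths.
Pair these ends and regard the two paths as one.
Finally pair the last two ends.
This pairing is non-crossing and turns the tour into a single cycle.
Join paired ports in positions $i<j$ along their columns and the row $j-i$ steps below the ports.
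These paths are disjoint and zero.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $L$ be a tour and let $\mathcal T$ be a set of disjoint leashes.
Then $L\cup\bigcup\mathcal T$ contains a tour of the same value that meets fewer than $R=5q$ of the leashes.
It can be chosen open if $L$ is open.
\end{lemma}
\begin{proof}
Among the tours of value $\gamma(L)$ in this graph, open if $L$ is, let $L'$ have the fewest edges outside the leashes.
Every handle has such an edge.
So $L'$ has at most $q-1$ handles, as otherwise we could drop some whose values sum to zero.
Hence at most $2q-2$ leashes have their port on $L'$.

For every other leash meeting $L'$, take a shortest path in it from its port to $L'$.
Suppose there are at least $3q-1$ of these paths.
Then we can form $q$ pairs of them such that the two ends of each pair bound a subpath of $L'$, and these $q$ subpaths are disjoint.
To \emph{switch} a pair, delete the edges and inner vertices of its subpath and add its two paths.

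Switching any non-empty set of pairs gives an open tour.
It has fewer edges outside the leashes, because each deleted subpath joins two different leashes.
Each pair changes the value by an amount that does not depend on the other pairs.
So some non-empty set of switches preserves the value, a contradiction.
Thus $L'$ meets at most $(2q-2)+(3q-2)$ leashes.
\end{proof}

\subsection{Linked sets}

The \emph{rank} of a set $F$ \emph{over} $X$ is the least size of a set $S$ such that $X\cup S$ shields $F$.
We call $F$ \emph{linked} over $X$ if its rank is $|F|$.
Rank is subadditive, and subsets of linked sets are linked.

\begin{lemma}\label{lem:rank}
Let $X\subseteq V(H)$.
\begin{enumerate}
\item Every set of rank at least $2R$ over $X$ has a linked subset of size $2R$.
\item Given a family of pairs of vertices, one can find in polynomial time either $2R$ disjoint pairs whose union is linked over $X$, or a set $X^+$ with $|X^+|\leq16R^2$ such that no pair is linked over $X\cup X^+$.
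\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{region} is a set $C\subseteq V(H)\setminus X$ that contains a row, and its boundary is $\partial C=N_H(C)\setminus X$.
The rank of $F$ is the least size of the boundary of a region avoiding $F$.
Two regions with small boundaries contain a common row, so their intersection is a region.
Moreover
\[|\partial(C\cap C')|+|\partial(C\cup C')|\leq|\partial C|+|\partial C'|.\]
So if $F$ is linked and $|F|=p$, the regions that avoid $F$ and have boundary of size $p$ are closed under intersection.
Let $C_F$ be the least of them.
Ranks and least regions are computed by one minimum cut computation for each row.

For i), suppose a maximal linked subset $F$ has size $p<2R$.
Every further vertex $v$ of the set is avoided, together with $F$, by a region with boundary of size $p$.
Hence $v\notin C_F$.
So the whole set has rank $p$, a contradiction.

For ii), add disjoint pairs greedily as long as their union $F$ stays linked.
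Suppose we get stuck with $p=|F|<4R$.
Let $C=C_F$ and $Y=\partial C$.
For $y\in Y$, every region $C'\subseteq C$ with $y\notin\partial C'$ has $|\partial C'|\geq p+1$.
Those attaining $p+1$ are again closed under intersection.
Let $C_y$ be the least of them, if there are any.
Put $X^+=Y\cup\bigcup_y\partial C_y$, so that $|X^+|\leq(p+1)^2\leq16R^2$.

Consider a pair $e$ of the family.
If $e\not\subseteq C$, then $X\cup Y$ shields one of its vertices and we are done.
Otherwise $F\cup e$ is not linked, so some region $C'$ with $|\partial C'|\leq p+1$ avoids it.
As $|\partial(C\cup C')|\geq p$, the region $C''=C\cap C'$ has $|\partial C''|\leq p+1$.
If $Y\subseteq\partial C''$, then $X\cup Y$ and at most one more vertex shield $e$.
If some $y\in Y$ is not in $\partial C''$, then $C_y\subseteq C''$, and $X\cup X^+$ shields $e$.
\end{proof}

A \emph{linkage} from $F$ to a connector is a set of $|F|$ disjoint paths from $F$ to its ports that meet the connector only in their last vertices.

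\begin{lemma}\label{lem:link}
Let $F$ be linked over $X$ with $|F|\leq r$.
For all but at most $|F|^2$ of the $X$-free strips, the stalk avoids $F$ and $H-X$ contains a linkage from $F$ to the connector.
\end{lemma}
\begin{proof}
Choose $|F|$ rows among the first $N$ that avoid $X\cup F$, and let $P$ be one of them.
By Menger's Theorem, $H-X$ has $|F|$ paths from $F$ to $P$ that are disjoint outside $P$.
Choose them with the fewest edges outside the stalks of $X$-free strips.

Suppose such a stalk meets these paths outside $P$.
Take a shortest path in the stalk from $P$ to a vertex $v\notin V(P)$ on one of them.
We could use it to replace the part of that path after $v$.
By minimality this part already lies in the stalk, so the path ends in the stalk.
Hence at most $|F|$ stalks are met outside $P$, and at most $|F|^2$ over all chosen rows.

Take any other $X$-free strip.
A set of fewer than $|F|$ vertices misses one of the chosen rows, one of the paths from $F$ to that row, and one of the $r$ columns leading from that row down to the ports.
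None of these uses a vertex of the connector other than a port.
Menger's Theorem gives the linkage.
\end{proof}

\subsection{Hitting sets and handles}

Proposition~\ref{prop:wollan} is an existence statement, and we need an algorithm that finds small hitting sets.

\begin{lemma}\label{lem:hit}
Let $J$ be labelled by an abelian group of order at most $q$, and let $|A|\geq x(x+4)+4$.
There is an algorithm that either returns at most $x(x+4)$ vertices meeting all non-zero $A$-paths, or correctly reports that no $x$ vertices meet them all.
It takes $2^{\OO(x^2)}|J|^{\OO(1)}$ steps, some of which are queries of the following kind.
Given $S$ with $|S|\leq x(x+2)$ and a bridge of the set of $(A\setminus S)$-good vertices of $J-S$, list the values of the paths in the bridge between its two attachments.
\end{lemma}
\begin{proof}
We branch with a budget $b$, initially $x$.
Let $J$ and $A$ denote what is left in the current branch, and query all bridges of the set of good vertices.

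\paragraph{Case 1: Some bridge has a path $P$ between its attachments $u,v$ with $2\gamma(P)\neq0$.}
If $b=0$, abandon the branch, as there is a non-zero $A$-path by Lemma~\ref{lem:potential}.
Otherwise branch on deleting $\{u,v\}$, or one of the sets of size at most $b+2$ that Proposition~\ref{prop:imp} lists for a vertex of $\{u,v\}\setminus A$.
Decrease $b$ by one.

Suppose $O$ is a hitting set with $|O|\leq b$.
We show that in some branch a vertex of $O$ lies on no $A$-path, so that $b-1$ vertices suffice there.
If $O$ meets $P$, this is the branch deleting $\{u,v\}$.
Otherwise, Lemma~\ref{lem:potential} shows that an end of $P$, say $u$, is not good in $J-O$.
So $O$ and at most two more vertices contain a minimal separator $S_0$ between $u$ and $A$.
As $u$ is good in $J$, we have $|S_0|\geq3$, so $S_0$ meets $O$.
Some listed set cuts $S_0$ off from $A$, as required.

\paragraph{Case 2: There is no such path.}
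Form a graph on the good vertices with an edge $uv$ for each value of a $u$-$v$-path in a bridge.
Every $A$-path of $J$ projects to one of the same value, and disjoint $A$-paths lift to disjoint $A$-paths.
Apply Proposition~\ref{prop:ccg} with $k=b+1$.
If it gives a packing, abandon the branch.
Otherwise return its hitting set together with the vertices deleted so far.
These are at most $2x+x(x+2)$ vertices.
\end{proof}

\begin{lemma}\label{lem:handles}
Let $\Lambda'$ be a subgroup of $\Gamma$.
Suppose no $x$ vertices meet all $A(X)$-paths of $H-X$ with value outside $\Lambda'$.
Then for all but at most $3n_1$ of the $X$-free strips, the connector has $qR$ disjoint handles in $H-X$ with values outside $\Lambda'$.
\end{lemma}
\begin{proof}
Work modulo $\Lambda'$ and consider only $X$-free strips.
By Proposition~\ref{prop:wollan}, $H-X$ has $n_1$ disjoint non-zero paths with ends in $A(X)$.
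Choose such a family with the fewest edges outside the stalks.
At most $2n_1$ stalks contain an end.
For every other stalk meeting the family, take a shortest path in it from its root to the family.

Suppose two of these, of values $\tau_1,\tau_2$, end on the same path $Q$, of value $g\neq0$.
Let $p_1,p_2$ be the values of $Q$ up to these two vertices, in their order on $Q$.
We obtain five new paths with ends in $A(X)$, of values
\[p_j+\tau_j,\qquad g-p_j+\tau_j\quad(j=1,2),\qquad \tau_1+p_2-p_1+\tau_2.\]
If the first four are zero, the fifth equals $-2p_1=-g$.
So one of the five is non-zero.
It omits a part of $Q$ that leaves a stalk, so it has fewer edges outside the stalks, a contradiction.
Hence the family meets at most $3n_1$ stalks.

Take any other strip, and obtain $J$ from $H-X$ by deleting the vertices of its connector except the ports.
Suppose it does not have the required handles.
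By Proposition~\ref{prop:wollan}, a set $O$ of at most $x_1$ vertices meets all non-zero paths between ports in $J$.
The ends of our family lie on distinct rows and distinct columns, and $n_1>3x_1$.
So some path $Q$ of the family avoids $O$, and the rows and columns of its ends avoid $O$ too.

Each end of $Q$ can still reach a port within $W\cap J$ after we delete $O$ and any two other vertices.
Indeed, one of the three paths leaving it survives and leads, through intact rows and columns, to an intact row among the first $3N$.
That row meets an intact column of the strip, as $r\geq x_1+4$.
So in $J-O$ both ends are good with respect to the ports, and both have zero paths to ports.
Lemma~\ref{lem:potential} gives $\gamma(Q)=0$, a contradiction.
\end{proof}

\section{Sorting and replacing}\label{sec:reduce}

Let $k^*=f\bigl(q,(z+1)(6N+2)\bigr)$.
A \emph{window} of $G$ is a set $\Omega\subseteq V(G)$ with $|N_G(\Omega)|\leq z$, together with a $k^*$-wall in $G[\Omega]$.
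This section proves the following lemma.

\begin{lemma}\label{lem:reduce}
Given a $\Gamma$-labelled graph $G$ and a window $\Omega$, one can find in time $2^{\poly(q)}|G|^{\OO(1)}$ either
\begin{enumerate}
\item a window $\Omega'\subsetneq\Omega$, or
\item a $\Gamma$-labelled graph $G'$ with fewer edges than $G$ and a set $\Sigma\subseteq\Gamma$ such that $\spec(G)=\spec(G')\cup\Sigma$.
\end{enumerate}
\end{lemma}

\subsection{Isolating the wall}

By Theorem~\ref{thm:zero}, find a zero $(z+1)(6N+2)$-wall $W_0$ in $G[\Omega]$.
In $H_0=G[\Omega\cup N_G(\Omega)]$, let $Z$ be a smallest set that shields $N_G(\Omega)$ with respect to $W_0$, and let $D_0$ be its core.
Then $|Z|\leq z$, $D_0\subseteq\Omega$, and $N_G(D_0)\subseteq Z$.
Put $H=G[D_0\cup Z]$.
Let $W$ be a $6N$-subwall of $W_0$ on consecutive $Z$-free rows and columns.
From now on all notions of Section~\ref{sec:routing} refer to $H$ and $W$.

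The set $Z$ is linked over $\emptyset$.
Indeed, if a smaller set $S$ shields $Z$, then $\core(S)$ is a component of $H_0-S$ that meets an $S$-free column of $W_0$.
So $S$ shields $N_G(\Omega)$ in $H_0$, contrary to the choice of $Z$.

\paragraph{Evaluating bridges.}
We will need the values of paths and cycles in certain bridges.
Each of them is a bridge of the set of $A$-good vertices of $H-X'$, possibly together with its edges to $X'$, where $|X'|\leq\theta$ and $A\supseteq A(X')$.

Let $Q$ be the interior of such a bridge.
It contains no vertex of $A(X')$, so $X'$ and the at most two attachments shield $Q$.
Together with $Z\setminus Q$ they shield $Z$.
As $Z$ is linked, $|Z\cap Q|\leq\theta+2$.
Hence $Q\setminus Z$ is a proper subset of $\Omega$ with at most $2\theta+4=z$ neighbours in $G$.

Apply Proposition~\ref{prop:grid} to $G[Q\setminus Z]$ and $k^*$.
If it returns a wall, we stop with outcome i).
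Otherwise the bridge has a tree-decomposition of width $\poly(q)$, and we compute the values by dynamic programming.
So we may assume that all these computations succeed.

\subsection{Sorting subgroups}

Start with $X=\emptyset$ and $\Lambda=\Gamma$.
We maintain that all $A(X)$-paths in $H-X$ have values in $\Lambda$.
For each maximal subgroup $\Lambda'$ of $\Lambda$, apply Lemma~\ref{lem:hit} to $H-X$ and $A(X)$, with labels taken modulo $\Lambda'$.
If a hitting set is returned, add it to $X$, replace $\Lambda$ by $\Lambda'$, and repeat.
The invariant persists, since a path between the remaining roots is a union of paths between the old ones.

This stops after at most $\log_2q$ replacements, so $|X|\leq\xi$.
At the end, Lemma~\ref{lem:handles} applies to every maximal subgroup of $\Lambda$.
There are at most $q$ of these, each being the kernel of a character of $\Lambda$.

Put $K=K(X)$.
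Lemma~\ref{lem:potential} gives $\varphi\colon K\to\Gamma/\Lambda$ with $2\varphi=0$ such that
\begin{equation}\label{eq:phi}
\gamma(P)\equiv\varphi(u)+\varphi(v)\pmod\Lambda\quad\text{for every path $P$ in $H-X$ between $u,v\in K$.}
\end{equation}
We compute $\varphi(u)$ from any path from $u$ to $A(X)$.
The ports of an $X$-free strip have zero paths to its root, so $\varphi$ vanishes on them.

\subsection{Sorting colours}

For $T\supseteq X$, a \emph{$T$-bridge} is a bridge of $T\cup K(T)$ in $H$.
Its attachments in $K(T)$ are its \emph{feet}.
It has at most two feet, by Lemma~\ref{lem:potential}.
We colour two kinds of paths in $H$ with no inner vertex in $T\cup K(T)$.
\begin{itemize}
\item A \emph{$T$-arm} is such a path $P$ from $t\in T$ to $u\in K(T)$.
Its colour is $(t,\gamma(P)+\varphi(u))$, with the second entry in $\Gamma/\Lambda$.
\item A \emph{$T$-chord} is such a path $P$ of length at least two between $t,t'\in T$.
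Its colour is $(\{t,t'\},\gamma(P))$, with the second entry in $\Gamma$.
\end{itemize}
We sort in two rounds.
The first is needed because the only way from the end of an arm to the wall might lead back through the arm's own bridge.

\paragraph{The first round.}
Fix a colour $(t,g)$ with $t\in X$.
Its \emph{pairs} are the sets $\{u,w\}$ such that some $X$-arm of this colour ends in $u$, and $uw$ is an edge of $H-X$ outside the $X$-bridge of that arm.
Apply Lemma~\ref{lem:rank} ii) to these pairs.
If it finds $2R$ pairs, the colour is \emph{abundant in the first round}.
Otherwise it returns a set $X^+$, in which we replace each vertex outside $K$ by the feet of its $X$-bridge.
The new set, together with $X$, shields the old one, so still no pair is linked.

Let $T$ be the union of $X$ and all these sets.
Then $|T|\leq\theta$ and $T\setminus X\subseteq K$.
If a colour is not abundant in the first round, none of its pairs is linked over $T$.

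\begin{claim}\label{claim:feet}
Suppose a $T$-bridge contains a $T$-arm whose colour is not abundant in the first round.
Then it contains a $T$-arm of that colour to each of its feet.
\end{claim}
\begin{proof}
Let $\sigma$ be such an arm from $t$ to a foot $u_1$, and let $u_2$ be another foot.
Choose a $u_1$-$u_2$-path $P$ through the interior of the bridge that starts with the last edge of $\sigma$.
Let $v$ be the first vertex of $\sigma$ on $P$, which lies in the interior.
Following $\sigma$ to $v$ and then $P$ to $u_2$ gives a $T$-arm $\sigma'$.

Let $u$ be the first vertex of $\sigma$ in $K$, which is $t$ itself if $t\notin X$.
If $u$ does not come after $v$, then \eqref{eq:phi} shows that $\sigma$ and $\sigma'$ have the same colour.

So suppose $u$ comes after $v$.
Then $t\in X$, and by \eqref{eq:phi} the part of $\sigma$ up to $u$ is an $X$-arm of the same colour as $\sigma$.
Its $X$-bridge $B_0$ has $v$ in its interior.
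The path $P$ avoids $X$ and has its ends in $K$, so it passes through $B_0$ between $u$ and a second foot $u'$.
We find a pair of this colour that is linked over $T$, which is a contradiction.

If $u\neq u_1$, then $u$ is an inner vertex of $P$, and one of the edges $uw$ of $P$ lies outside $B_0$.
Any single vertex $s$ misses one of the two components of $P-uw$.
That component contains $u_1$ or $u_2$, and so lies in $\core(T\cup\{s\})$ by \eqref{eq:good}.
Hence $\{u,w\}$ is linked over $T$.

If $u=u_1$, then by \eqref{eq:good} there is a path in $H-T-u'$ from $u$ to the root of a $(T\cup\{u,u'\})$-free strip.
Its first edge $uw$ lies outside $B_0$, and $T\cup\{u\}$ does not shield $w$.
For $s\neq u$, the set $T\cup\{s\}$ does not shield $u$.
Again $\{u,w\}$ is linked over $T$.
\end{proof}

\paragraph{The second round.}
There are at most $\nu$ colours of $T$-arms and $T$-chords, counting those of the first round.
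For a colour $\kappa$, let $F_\kappa$ be the set of feet of all $T$-bridges that contain a $T$-arm or $T$-chord of colour $\kappa$.
Call $\kappa$ \emph{abundant} if it is abundant in the first round or $F_\kappa$ has rank at least $2R$ over $T$.

Let $F\subseteq K(T)$ consist of the sets $F_\kappa$ of all other colours, the set $Z\cap K(T)$, and the feet of all $T$-bridges whose interior meets $Z$.
Its rank over $T$ is at most $2R\nu+2z=\eta$.
Let $Y$ be a smallest set such that $T\cup Y$ shields $F$.
We may assume $Y\subseteq K(T)$.
Indeed, a path in $H-T$ from $F$ to a root of $A(T)$ that enters the interior of a $T$-bridge uses both its feet, so interior vertices of $Y$ can be exchanged for one foot.

Put $D=\core(T\cup Y)$.
If $T\cup S$ shields $Y$, then it shields $F$, so $Y$ is linked over $T$.
The set $D$ is connected and contains vertices of $K(T)$.
So a $T$-bridge with an edge incident to $D$ has a foot in $D$.
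Since $D$ avoids $F$, we obtain two facts.
\begin{enumerate}[label=(D\arabic*)]
\item $D$ avoids $Z$, and hence $N_G(D)\subseteq T\cup Y$.
\item Every $T$-arm and $T$-chord with an edge incident to $D$ has an abundant colour.
\end{enumerate}

\subsection{Gathering the abundant colours}

Here the strip is needed only for the proof, and the algorithm does not have to find it.

\begin{claim}\label{claim:supply}
There is a $(T\cup Y)$-free strip whose connector $U$ has the following properties in $H$.
\begin{enumerate}
\item There is a linkage from $Y$ to $U$ in $H-T$.
\item $\Lambda$ is generated by elements $d$ for which $U$ has $R$ disjoint handles of value $d$.
\item For every abundant colour $(t,g)$, there are $R$ paths from $t$ to ports, with values in the coset $g$, that share only $t$ and meet $U$ only in their last vertices.
\item For every abundant chord colour, there are $R$ disjoint leashes in $H-T$, each containing the inner vertices of a $T$-chord of that colour.
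\end{enumerate}
\end{claim}
\begin{proof}
We discard the at most $2r$ strips that are not $(T\cup Y)$-free, and count how many more each property excludes.
By Lemma~\ref{lem:link}, property i) excludes at most $\eta^2$.

For ii), apply Lemma~\ref{lem:handles} to every maximal subgroup $\Lambda'$ of $\Lambda$.
This excludes at most $3qn_1$ strips.
By \eqref{eq:phi}, all handles in $H-X$ have values in $\Lambda$.
So among the $qR$ handles, some $R$ share a value in $\Lambda\setminus\Lambda'$.
The values obtained in this way lie in no common maximal subgroup, so they generate $\Lambda$.

Now let $(t,g)$ be abundant in the first round, with pairs $\{u_i,w_i\}$, arms $\sigma_i$, and $X$-bridges $B_i$ for $i\in[2R]$.
Apply Lemma~\ref{lem:link} to the union of the pairs.
Also exclude the strips whose stalk contains a foot of some $B_i$.
The remaining stalks avoid the interiors of the $B_i$, since they are connected and contain vertices of $K$.

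The path $L_j$ of the linkage that starts at $w_j$ avoids the interior of every $B_i$.
If it entered from outside, it would use both feet, including $u_i$, which starts another path.
If it started inside, then $j\neq i$ and the feet would be $u_i$ and $u_j$, so it could not leave.
Choose $R$ indices with distinct bridges.
The paths $\sigma_i+u_iw_i+L_i$ satisfy iii), by \eqref{eq:phi}.

Finally, let $\kappa$ be any other abundant colour.
By Lemma~\ref{lem:rank} i), we can choose a set $\{u_1,\dots,u_R\}$ that is linked over $T$, where the $u_i$ are feet of distinct $T$-bridges $B_i$ in which $\kappa$ occurs.
Apply Lemma~\ref{lem:link}, and exclude strips as before.
The path $L_i$ starting at $u_i$ avoids the interior of $B_j$ for $j\neq i$, as it avoids $u_j$.
If $\kappa$ is a chord colour, spanning trees of the graphs induced by $L_i$ and the interior of $B_i$ satisfy iv).
If $\kappa$ is an arm colour, let $v_i$ be the last vertex of $L_i$ in $B_i$, which is a foot.
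By Claim~\ref{claim:feet}, $B_i$ has an arm of colour $\kappa$ to $v_i$.
Continuing it along $L_i$ gives iii).

Each colour excludes at most $(4R)^2+4R\leq20R^2$ strips.
The total is at most $2r+\eta^2+3qn_1+20R^2\nu<4r^2=M$, so some strip remains.
\end{proof}

\subsection{The replacement}

Obtain $G'$ from $G-D$ as follows.
\begin{itemize}
\item Add a new vertex $h_y$ for each $y\in Y$, and $2|T|+3$ further new vertices. All of these are \emph{hubs}.
\item Join every two hubs by one edge of each value in $\Lambda$.
\item For $y\in Y$, add an edge $yh_y$ with a value in the coset $\varphi(y)$.
\item For each abundant colour $(t,g)$, join $t$ to every hub by an edge with a value in $g$.
\item For each abundant colour $(\{t,t'\},g)$, join $t$ and $t'$ by two edges of value $g$.
\end{itemize}
We have added at most $5qr^2<N$ edges and deleted a whole row of $W$, so $G'$ has fewer edges than $G$.
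Let $\Sigma$ be the union of the spectra of all $T$-bridges.
Then $\Sigma\subseteq\spec(G)$.
The next two claims complete the proof of Lemma~\ref{lem:reduce}.

\begin{claim}
$\spec(G)\subseteq\spec(G')\cup\Sigma$.
\end{claim}
\begin{proof}
Let $C$ be a cycle of $G$.
Call an edge \emph{lost} if it is incident to $D$.
By (D1), lost edges lie in $H$.

Suppose first that $C$ has an edge that is not lost, or has two vertices in $T$.
An \emph{excursion} is a maximal subpath of $C$ that consists of lost edges and has no inner vertex in $T$.
Excursions have their ends in $T\cup Y$.
Each vertex of $Y$ is an end of at most one of them, and each vertex of $T$ of at most two.

An excursion that avoids $K(T)$ is a $T$-chord.
By (D2), we can replace it by a new edge of the same value.
Any other excursion consists of a possibly trivial path in $H-T$ between vertices of $K(T)$, and one $T$-arm for each of its ends in $T$.
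These arms have abundant colours by (D2).
By \eqref{eq:phi}, the value of the excursion modulo $\Lambda$ is a sum of two terms: $\varphi(y)$ for an end $y\in Y$, and $g$ for an end whose arm has colour $(t,g)$.
Replace it by a path through two hubs, using $h_y$ for an end $y$ and a fresh further hub for an end in $T$.
Choose the edge between the two hubs so that the value is exactly preserved.
The result is a cycle in $G'$ of value $\gamma(C)$.

Now suppose all edges of $C$ are lost and $C$ has at most one vertex in $T$.
If $C$ has at most one vertex in $T\cup K(T)$, it lies in a $T$-bridge and $\gamma(C)\in\Sigma$.
If not, and $C$ avoids $T$, then $\gamma(C)\in\Lambda$ by \eqref{eq:phi}, and a triangle of hubs has this value.
Otherwise $C$ meets $K(T)$ and one vertex $t\in T$, and we treat it as a single excursion from $t$ to $t$.
\end{proof}

\begin{claim}
$\spec(G')\subseteq\spec(G)$.
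\end{claim}
\begin{proof}
Let $U$ be given by Claim~\ref{claim:supply}.
Then $V(U)\subseteq D$, and the paths of the linkage from $Y$ lie in $D$ apart from their first vertices.
Let $G^+$ be $G$ with the following \emph{virtual} edges: the new edges of $G'$ for chord colours, and an edge with a value in $g$ from $t$ to every port, for each abundant colour $(t,g)$.

Let $C'$ be a cycle of $G'$.
If it has no hub, it is a tour in $G^+$.
Otherwise delete its hubs.
Replace each edge $yh_y$ of $C'$ by the linkage path starting at $y$.
Replace each edge from some $t\in T$ to a hub by a virtual edge of the same colour to a fresh port.
There are enough ports, since $r\geq|Y|+2|T|$.
By \eqref{eq:phi}, we get an open tour in $G^+$ whose value is congruent to $\gamma(C')$ modulo $\Lambda$.

We now remove the virtual edges one by one.
Take a virtual edge of the current tour.
For its colour, Claim~\ref{claim:supply} provides $R$ disjoint leashes in $G$; in case iii), these are the given paths without $t$.
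By Lemma~\ref{lem:exchange}, we can pass to a tour of the same value, with no new virtual edges, that avoids one of these leashes.
If the chosen edge is still present, replace it by the chord or the path to a port that belongs to this leash.
For a chord the value does not change, and for a path to a port it changes by an element of $\Lambda$.

We end with a tour in $G$.
If $C'$ had no hub, only chords were involved, and the value is $\gamma(C')$.
Otherwise the tour is open, and its value differs from $\gamma(C')$ by an element of $\Lambda$.
Write the required correction as a sum of the generators in Claim~\ref{claim:supply} ii).

For each summand $d$ in turn, split each of the $R$ handles of value $d$ into two leashes by deleting an edge.
By Lemma~\ref{lem:exchange}, some open tour of the current value avoids both halves of one handle.
Add that handle to it.
This produces a tour in $G$ of value $\gamma(C')$, and Lemma~\ref{lem:close} turns it into a cycle.
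\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:grid} to $G$ and $k^*$.
If it returns a tree-decomposition, compute the spectrum by dynamic programming.
Otherwise $V(G)$ is a window, and we apply Lemma~\ref{lem:reduce} repeatedly.
The first outcome shrinks the window, so after at most $|V(G)|$ calls we obtain $G'$ and $\Sigma$.
Record $\Sigma$, delete the isolated vertices of $G'$, and start again with $G'$.
The number of edges decreases each time, so there are $\OO(|G|^2)$ calls in total.
Each takes time $2^{\poly(q)}|G|^{\OO(1)}$.
The spectrum of $G$ is the union of the recorded sets and the spectrum of the last graph.
\end{proof}

\paragraph{Computing our bounds.}
From the definitions, $x\in\OO(q^{32})$, $z\in\OO(q^{68})$, $r\in\OO(q^{138})$, and $N\in\OO(q^{414})$.
Theorem~\ref{thm:zero} then gives $k^*\in\OO(q^{5800})$.
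With the Grid Theorem of \cite{CT21}, the polynomial in the exponent of the running time has degree below $60000$.
We have made no attempt to optimise this degree or the exponent of $|G|$.

\section{Conclusion}

The dependence of \textsc{ModPath} and \textsc{ModCycle} on the modulus is at most $2^{\poly(m)}$ and, under the Exponential Time Hypothesis, not $2^{o(m)}$.
Our proof uses neither the Graph Minor Structure Theorem nor the Unique Linkage Theorem.
This is possible because the solution is a single cycle.
Its pieces can be reconnected in any order, which is what Lemmas~\ref{lem:close} and~\ref{lem:exchange} exploit.
For the same reason, our argument does not recover the results of \cite{LY25} on several paths with prescribed ends, and it does not extend to non-abelian groups.

The degree of our polynomial is very large, and we leave open whether time $2^{\OO(m)}n^{\OO(1)}$ is possible.
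The bound in Theorem~\ref{thm:zero} is also unlikely to be tight.
Finally, our replacement does not preserve lengths, so it does not help to find a \textsl{shortest} path with a prescribed residue.

\begin{thebibliography}{99}\small
\bibitem{ADFST11} I.~Adler, F.~Dorn, F.~V.~Fomin, I.~Sau, and D.~M.~Thilikos. Faster parameterized algorithms for minor containment. \emph{Theoret. Comput. Sci.} 412, 2011.
\bibitem{AK21} N.~Alon and M.~Krivelevich. Divisible subdivisions. \emph{J. Graph Theory} 98, 2021.
\bibitem{Ama24} A.~Amarilli. Survey of results on the ModPath and ModCycle problems. arXiv:2409.00770, 2024.
\bibitem{APY91} E.~M.~Arkin, C.~H.~Papadimitriou, and M.~Yannakakis. Modularity of cycles and paths in graphs. \emph{J. ACM} 38, 1991.
\bibitem{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63, 2016.
\bibitem{CLL09} J.~Chen, Y.~Liu, and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55, 2009.
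\bibitem{CCG08} M.~Chudnovsky, W.~H.~Cunningham, and J.~Geelen. An algorithm for packing non-zero $A$-paths in group-labelled graphs. \emph{Combinatorica} 28, 2008.
\bibitem{CGGGLS06} M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman, and P.~Seymour. Packing non-zero $A$-paths in group-labelled graphs. \emph{Combinatorica} 26, 2006.
\bibitem{CT21} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the excluded grid theorem. \emph{J. Combin. Theory Ser. B} 146, 2021.
\bibitem{CFK15} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{DDS24} S.~Das, N.~Dragani\'c, and R.~Steiner. Tight bounds for divisible subdivisions. arXiv:2111.05723, 2021.
\bibitem{GHKKO24} J.~P.~Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon, and S.~Oum. A unified half-integral Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups. arXiv:2102.01986, 2021.
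\bibitem{GSW26} M.~Gorsky, M.~T.~Seweryn, and S.~Wiederrecht. The price of homogeneity is polynomial. arXiv:2602.01882, 2026.
\bibitem{Huy26} T.~Huynh. The $k$-disjoint paths problem for group-labelled graphs. arXiv:2611.34307, 2026.
\bibitem{KT11} K.~Kawarabayashi and M.~Thorup. The minimum $k$-way cut of bounded size is fixed-parameter tractable. \emph{FOCS}, 2011.
\bibitem{Kor21} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS}, 2021.
\bibitem{LP84} A.~S.~LaPaugh and C.~H.~Papadimitriou. The even-path problem for graphs and digraphs. \emph{Networks} 14, 1984.
\bibitem{LY25} C.-H.~Liu and Y.~Yoo. Disjoint paths problem with group-expressable constraints. \emph{STOC}, 2025.
\bibitem{MP22} W.~Martens and T.~Popp. The complexity of regular trail and simple path queries on undirected graphs. \emph{PODS}, 2022.
\bibitem{Mar06} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351, 2006.
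\bibitem{RS91} N.~Robertson and P.~D.~Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.
\bibitem{TY23} R.~Thomas and Y.~Yoo. Packing cycles in undirected group-labelled graphs. arXiv:2009.11266, 2020.
\bibitem{Tho88} C.~Thomassen. On the presence of disjoint subgraphs of a specified type. \emph{J. Graph Theory} 12, 1988.
\bibitem{Ulm20} A.~Ulmer. Zero $A$-paths and the Erd\H{o}s-P\'osa property. arXiv:2010.00663, 2020.
\bibitem{Wol10} P.~Wollan. Packing non-zero $A$-paths in an undirected model of group labeled graphs. \emph{J. Combin. Theory Ser. B} 100, 2010.
\end{thebibliography}

\end{document}
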